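\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,mathrsfs}

\title{Finitely presented homotopy theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\phi}{\varphi}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\K}{\mathscr K}
\newcommand{\M}{\mathscr M}
\newcommand{\PP}{\mathscr P}
\newcommand{\V}{\mathscr V}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\TF}{\mathcal T}
\newcommand{\NN}{\mathbb N}
\newcommand{\Mod}{\textnormal{\bf Mod}}
\newcommand{\Map}{\textnormal{Map}}
\newcommand{\Ind}{\textnormal{Ind}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
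\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}

\newcommand{\proof}{\noindent{\sc Proof:} }
\def\endproof{~\hfill$\Box$\vskip 10pt}

\begin{document}

\maketitle

\begin{abstract}
Call a model category finitely presented if its objects are the models of a finite limit theory, and its fibrations and trivial fibrations are specified by finitely many lifting operations, subject to finitely many compatibility conditions. We show that an $\infty$-category has a recursive presentation by generators and relations if and only if it arises from a finitely presented model category whose weak equivalences are closed under pure subobjects. One can always use a finitely based variety of algebras, with three lifting operations and four conditions. This applies to $(\infty,n)$-categories for all $n\le\infty$, with a number of axioms independent of $n$, and the comparison is given by a nerve functor. We also characterize the homotopy theories for which no compatibility conditions are needed. Weak $n$-categories are among them, but $\infty$-groupoids are not.
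\end{abstract}

Our subject is the question of which homotopy theories, and in particular which theories of higher categories, have a finite algebraic description.

A bicategory is defined by a finite list of operations and axioms. A weak 2-category in the sense of Tamsamani \cite{Tamsamani} is a simplicial object satisfying a condition in each degree, and so is defined by an infinite list. Lack and Paoli \cite{LP} showed, by means of their 2-nerve, that the two notions are equivalent. The homotopy theory of bicategories is finite as well: the model structure of \cite{Lack} has finitely many generating cofibrations and trivial cofibrations. Thus a finite amount of data determines not only what a bicategory is, but also when two bicategories are equivalent.

The simplicial side of this picture extends to all dimensions \cite{Tamsamani,Rezk,BSP}. On the algebraic side, the axioms for tricategories \cite{GPS} are already long, and the definitions in infinite dimensions have infinitely many operations. This is true of the weak $\omega$-categories of Batanin \cite{Batanin}, of the $\infty$-groupoids of Grothendieck, whose equivalence with spaces is proved in the recent preprint \cite{OpenAI}, and of the algebraic Kan complexes and quasi-categories of Nikolaus \cite{Nikolaus}. There are finitely axiomatized structures which model spaces or $(\infty,1)$-categories, namely categories \cite{Thomason} and relative categories \cite{BK}. In those cases the infinite part of the definition has moved into the model structure. Indeed we shall see that no model for spaces on a locally finitely presentable category is generated by finitely many maps between finitely presentable objects.

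There is, however, a more flexible notion of cofibrant generation, due to Garner \cite{Garner}. The generating maps form a diagram, and a fibration is a map for which solutions to the lifting problems can be chosen compatibly with the squares in the diagram. We call a model category {\em finitely presented} if its underlying category is given by a finite limit theory, and both of its weak factorization systems are generated by finite diagrams of maps between finitely presentable objects. Every part of such a model category, including its class of weak equivalences, is determined by finitely many formulas.

We show that this is enough for $(\infty,n)$-categories, and for much else. Dugger \cite{Dugger} presents a homotopy theory by a small category of generators and a set of relations, and we call such a presentation {\em recursive} if the relations are maps of finite cell complexes and all the data can be enumerated by an algorithm. The usual definitions of $(\infty,n)$-categories are recursive presentations. Our main result, Theorem~\ref{thm:main}, is that an $\infty$-category has a recursive presentation if and only if it arises from a finitely presented model category whose weak equivalences are closed under pure subobjects. This is an analogue for homotopy theories of Higman's theorem on recursively presented groups \cite{Higman}. As in that case there is a universal example: a single finitely based variety, from which a model for any recursively presented homotopy theory is obtained by adding one equation.

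That a recursive list of axioms can be made finite by adding auxiliary structure is an old idea, found in the work of Kleene \cite{Kleene}, Craig and Vaught \cite{CV}, and Bergstra and Tucker \cite{BT}. Like them, we add a counter. No first-order axioms can force the counter to be the set of natural numbers, and this leads to two difficulties. The first is that attaching a cell to a model with nonstandard elements must have the expected effect on its standard part. We arrange this by imposing the $k$th axiom on a separate copy of the model, which is isomorphic to the original only by induction on $k$. The second is that finitely many generators must demand the solution of all the standard lifting problems, but not of the nonstandard ones. Here we use the compatibility conditions of Garner to carry out an induction.

We also determine exactly when the compatibility conditions can be avoided, as they can for bicategories. This happens if and only if equivalences are detected by finitely many homotopy groups of mapping spaces out of finitely many compact objects (Theorem~\ref{thm:sets}). For $(m,n)$-categories it happens if and only if $m$ is finite.

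The finite theories constructed here contain a fragment of arithmetic. They are not lists of coherence cells in the style of the definition of bicategory, and we do not propose them as a setting for calculation. Nor do we compare the existing globular definitions with the simplicial ones.

Section~\ref{sect:theories} recalls limit theories and lifting structures, and Section~\ref{sect:recursive} relates recursive presentations to model categories. In Section~\ref{sect:nerve} we construct the finite theory and its nerve functor, and in Section~\ref{sect:diagrams} the generating diagrams. Section~\ref{sect:varieties} replaces the limit theory by a variety. The converse is proved in Section~\ref{sect:characterization}, which ends with the characterization theorem. Finite generating sets are treated in Section~\ref{sect:sets}, and higher categories in Section~\ref{sect:higher}.

Our general references are \cite{AR} for locally presentable categories, \cite{Hirschhorn} for model categories, and \cite{Lurie,Cisinski} for $\infty$-categories. A model category $\M$ {\em presents} the $\infty$-category obtained from it by inverting the weak equivalences.

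\section{Limit theories and lifting structures}\label{sect:theories}

This section fixes terminology and collects some standard facts.

Given a many-sorted signature of finitary operations, a {\em formula} will mean a finite conjunction of equations, in a specified finite list of variables. A {\em theory} $T$ consists of a signature and a set of {\em limit sentences}
$$\forall x\,\bigl(\phi(x)\Rightarrow\exists!y\,\psi(x,y)\bigr),$$
where $\phi$ and $\psi$ are formulas, and $x$ and $y$ are possibly empty lists of variables. Sorts are allowed to be empty. The category $\Mod(T)$ of models is locally finitely presentable, with limits and filtered colimits formed on underlying sets \cite[Chapter~5]{AR}. We call $T$ {\em finite} if it has finitely many sorts, operations, and axioms. We call it {\em recursive} if the sorts and operations are indexed by decidable sets of natural numbers, the arities are computable, and the axioms are recursively enumerable.

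The set of solutions of a formula $\phi$ is represented by a finitely presentable model $\gen\phi$. A map between finitely presentable models will be called a {\em finite map}. Each finite map is isomorphic to one of the form $\gen{\phi(x)}\to\gen{\phi(x)\wedge\psi(x,y)}$, and a set of finite maps is {\em recursively enumerable} if it is given by a recursively enumerable set of pairs $(\phi,\psi)$. The maps between the objects $\gen\phi$ are described by provably functional formulas. So if $T$ is recursive, then these maps and the equations between them can be enumerated, and their finite colimits can be computed. A {\em recursive model category} is a model structure on $\Mod(T)$, for a recursive $T$, which is cofibrantly generated by two recursively enumerable sets of finite maps.

A {\em finite generating diagram} $D$ is a finite directed graph in the arrow category of $\Mod(T)$, whose vertices are finite maps; thus its edges are commutative squares. A {\em $D$-structure} on a map $f$ is a choice of solution to each lifting problem $i\to f$, with $i$ a vertex of $D$, such that restriction along any edge $i'\to i$ takes chosen solutions to chosen solutions. The maps which admit a $D$-structure are the right class of a weak factorization system \cite{Garner,Riehl}, which is said to be {\em generated} by $D$. A {\em finitely presented model category} is a model structure on $\Mod(T)$, for a finite $T$, each of whose weak factorization systems is generated by a finite generating diagram. If the diagrams have no edges, we say that it has {\em finite generating sets}.

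All of our model structures will be obtained in the following way.

\begin{proposition}\label{prop:recognition}
Let $\M$ be a complete and cocomplete category, and $\W$ a class of maps which is closed under retracts and has the 2-out-of-3 property. Let $\F$ and $\TF$ be the right classes of weak factorization systems. Suppose that $\TF=\F\cap\W$, and that every map factorizes as a map in $\W$ followed by one in $\F$. Then $\M$ has a model structure with weak equivalences $\W$ and fibrations $\F$.

Suppose further that $N:\M\to\K$ is a right adjoint into a model category, which preserves fibrations, preserves and reflects weak equivalences, and has a unit consisting of weak equivalences. Then $N$ is a right Quillen equivalence.
\end{proposition}

\proof
A map with the left lifting property with respect to $\F$ is a cofibration, and lies in $\W$ since it is a retract of its first factor. Conversely, factorize a cofibration in $\W$ using the weak factorization system of $\F$. The second factor lies in $\F\cap\W=\TF$, so the cofibration is a retract of the first. For the last statement, if $L\dashv N$ then a map $LZ\to X$ is a weak equivalence if and only if $Z\to NLZ\to NX$ is one.
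\endproof

A map with domain $X$ in a locally finitely presentable category is {\em pure} if it is a filtered colimit of split monomorphisms with domain $X$; see \cite[Proposition~2.30]{AR}. A {\em finitary} functor, meaning one which preserves filtered colimits, preserves pure maps. We use this notion in the arrow category: a class of maps is {\em closed under pure subobjects} if it contains $f$ whenever it contains some $g$ with a pure map $f\to g$.

\begin{lemma}\label{lem:pure}
The class of maps having the right lifting property with respect to a given finite map is closed under filtered colimits and pure subobjects. So are the weak equivalences of any recursive model category.
\end{lemma}

\proof
Let $i$ be a finite map. A lifting problem from $i$ into a filtered colimit factorizes through some stage, and if a problem at some stage has a solution in the colimit, then it has one at a later stage. This gives closure under filtered colimits. It also gives closure under pure subobjects, on composing the solution with a retraction. Now apply the small object argument, with $\omega$ steps, to the generating trivial cofibrations. The second factor of a map $f$ is a finitary functor of $f$, and it is a trivial fibration if and only if $f$ is a weak equivalence. So the second statement follows from the first.
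\endproof

\section{Recursive presentations}\label{sect:recursive}

Let $\B$ be a recursively presented category: its objects and generating arrows are indexed by decidable sets, domains and codomains are computable, and the relations are recursively enumerable. The category $\E$ of simplicial presheaves on $\B$ is the category of models of a recursive theory. We give it the projective model structure, with generating cofibrations $\partial\Delta^q\otimes\B(-,b)\to\Delta^q\otimes\B(-,b)$.

A {\em recursive presentation} consists of such a $\B$, together with a recursively enumerable set $\Sigma$ of inclusions of subcomplexes into finite cell complexes in $\E$. It presents the same $\infty$-category as the left Bousfield localization $\E_\Sigma$, namely that of the $\Sigma$-local presheaves of spaces on $\B$. Any map of finite cell complexes may be used as a relation, after replacing it by the inclusion into its mapping cylinder. The local objects are closed under filtered colimits, and so the localizations of the representables form a countable set of compact generators.

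Let $J$ consist of the generating trivial cofibrations of $\E$, and the pushout-products of the maps in $\Sigma$ with the $\partial\Delta^q\to\Delta^q$. This is a recursively enumerable set of finite trivial cofibrations in $\E_\Sigma$. The $J$-injective objects are exactly the fibrant ones, and a map between these is a fibration if and only if it is $J$-injective \cite[Proposition~3.3.16]{Hirschhorn}. But $J$ need not generate the trivial cofibrations. We therefore pass to algebraically fibrant objects, following \cite{Nikolaus}; see also \cite{BH}.

Let $\K$ be the category of objects $X$ of $\E$ equipped with a chosen extension of each map $A\to X$ along each $A\to B$ in $J$; its morphisms preserve the choices. This is given by a recursive theory, with one new sort $\E(A,X)$ and finitely many new operations for each member of $J$. The forgetful functor $U:\K\to\E$ is finitary and has a left adjoint $F$.

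\begin{proposition}\label{prop:algebraic}
The category $\K$ has a recursive model structure whose fibrations and weak equivalences are created by $U:\K\to\E_\Sigma$, and $U$ is a right Quillen equivalence. Every map in $\K$ factorizes as an injective weak equivalence followed by a fibration.
\end{proposition}

\proof
Since $U$ takes fibrant values, the proposed fibrations are the $FJ$-injective maps, while the trivial fibrations are detected by the images under $F$ of the generating cofibrations. Given $f:X\to Y$, factorize $Uf$ in $\E_\Sigma$ as a trivial cofibration $UX\to P$, which is injective, followed by a fibration $p:P\to UY$. Consider a map $a:A\to P$ which is to be extended. If it lands in $UX$, use the extension chosen in $X$. Otherwise lift through $p$ the extension of $pa$ chosen in $Y$. This gives the required factorization in $\K$.

The free object $FZ$ is the union of a chain $Z=Z_0\subseteq Z_1\subseteq\cdots$, in which $Z_{k+1}$ is obtained by freely attaching an extension of each $A\to Z_k$ that does not land in an earlier stage. So the unit is a relative $J$-cell complex, and Proposition~\ref{prop:recognition} applies.
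\endproof

In the other direction, we have an effective form of the theorem of \cite{Dugger}. For the general principle that a combinatorial model category is determined by its small objects, see also \cite{Low}.

\begin{proposition}\label{prop:presentation}
The $\infty$-category presented by a recursive model category has a recursive presentation.
\end{proposition}

\proof
Let $\M$ be the model category and $\gamma:\M\to\C$ its localization. Let $I$ and $J$ be the generating sets, where we may suppose that $J\subseteq I$. Let $\B$ be the full subcategory of finite $I$-cell complexes. If we name each object by a sequence of cell attachments, and include in the name of each object or arrow a proof that it is well defined, we obtain a recursive presentation of a category equivalent to $\B$. Write $y$ for the Yoneda embedding, and let $\Sigma$ consist of
\begin{itemize}
\item the map $\emptyset\to y0$, where $0$ is the initial object;
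\item the map from the homotopy pushout of $yB'\leftarrow yB\to yC$ to $y(B'+_BC)$, whenever $B\to B'$ attaches one $I$-cell and $B\to C$ is any map in $\B$;
\item the map $yB\to yB'$, whenever $B\to B'$ attaches one $J$-cell.
\end{itemize}
This is a recursive presentation, say of $\D$. The restriction of $\gamma$ to $\B$ induces a cocontinuous functor $G:\D\to\C$, and we shall construct an inverse.

The full subcategory $\Ind(\B)$ of $\M$ is closed under filtered colimits and retracts. It is also closed under attaching a cell, since the attaching map factorizes through an object of $\B$. So it contains all the cofibrant objects. Let $H:\Ind(\B)\to\D$ be the finitary extension of the canonical functor $\B\to\D$.

Suppose that $B\to B'$ attaches one cell in $\B$, and that $B\to X$ is a map in $\Ind(\B)$. Their pushout square is a filtered colimit of pushout squares in $\B$ of the kind listed above, and so is preserved by $H$. By the cancellation property of pushouts, $H$ preserves every pushout along a single cell attachment in $\Ind(\B)$. Taking transfinite composites and retracts, we see that it preserves pushouts of cofibrant objects along cofibrations. In the same way it inverts trivial cofibrations between cofibrant objects, and hence, by Ken Brown's lemma, all weak equivalences between cofibrant objects. It therefore induces a functor $\bar H:\C\to\D$.

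Now $H$ preserves coproducts of cofibrant objects, as these are filtered colimits of finite ones. Pushouts and coproducts in $\C$ can be computed by means of cofibrant objects and cofibrations, so $\bar H$ preserves both, and is cocontinuous. Then $\bar HG$ is cocontinuous and agrees with the identity on $\B$, whence $\bar HG\simeq1$. By Lemma~\ref{lem:pure}, filtered colimits in $\M$ are homotopy colimits. Thus $GH$ and $\gamma$ are finitary functors on $\Ind(\B)$ which agree on $\B$, whence $G\bar H\simeq1$.
\endproof

\section{The finite theory and its nerve}\label{sect:nerve}

In this section $\K$ is the category of models of an arbitrary recursive theory, and $i_k:A_k\to B_k$, for $k\in\NN$, is a computable sequence of finite maps in $\K$. The sequence will not be used until Section~\ref{sect:diagrams}.

We first describe the objects of $\K$ as labelled graphs. The solution set of a formula is built from the sorts and a one-element set by finitely many pullbacks, and a limit sentence says that a projection between two solution sets has an inverse. Run through the sorts, operations, and axioms of the theory, and through the maps $i_k$, introducing a vertex for each set and an edge for each function which occurs in these constructions. We obtain a directed graph $\Gamma$, and $\K$ is equivalent to the category of diagrams of sets of shape $\Gamma$ in which certain edges are identities, certain triangles commute, certain vertices are singletons, and certain commutative squares are pullbacks. By adding redundant singletons, we may suppose that each step contributes a vertex, an edge, and a condition of each kind. The vertices and the edges of $\Gamma$ are then both numbered by $\NN$, with computable source and target functions $d$ and $c$. There is also a computable function $\iota$ such that the value of the edge $\iota(k)$, in a model $Z$, is the restriction map $\K(B_k,Z)\to\K(A_k,Z)$.

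A diagram of sets may be replaced by its graph of elements, which is a graph labelled in $\Gamma$. This identifies $\K$ with the category of those labelled graphs which satisfy certain instances of the following five conditions.
\begin{enumerate}[(a)]
\item Each vertex labelled $d(\alpha)$ is the source of exactly one edge labelled $\alpha$.
\item Each edge labelled $\alpha$ has the same source and target.
\item If a path of two edges labelled $\alpha$ and $\beta$ has the same source as an edge labelled $\gamma$, then it has the same target.
\item There is exactly one vertex labelled $b$.
\item Any two edges labelled $\beta$ and $\delta$ with a common target can be completed, in exactly one way, to a square whose other edges are labelled $\alpha$ and $\gamma$.
\end{enumerate}
The labels occurring in the $k$th required instance of each of these are computable functions of $k$. We write $\Phi(k)$ for the list of the five $k$th instances. Thus $\K$ consists of the labelled graphs which satisfy $\Phi(k)$ for all $k\in\NN$. Only finitely many computable functions have been mentioned, and they are dealt with by the following classical lemma; compare \cite{BT}.

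\begin{lemma}\label{lem:counter}
Given finitely many total computable functions, there is a finite one-sorted equational theory whose initial model is $\NN$, and whose operations include these functions, the constant $0$, and the successor $s$. Moreover $s$ is injective in every model.
\end{lemma}

\proof
It suffices to find finitely many functions, and finitely many true equations between them, which allow each closed term to be reduced to a numeral. For a primitive recursive function we use its defining equations, and those of the functions from which it is built. We include the predecessor function, so that $s$ is injective. Any total computable $f$ has the form $f(x)=u(x,h(x,0))$, where $h(x,t)$ is the least $t'\ge t$ with $g(x,t')=0$, the functions $u$ and $g$ are primitive recursive, and $g(x,t)=0$ for all sufficiently large $t$. For $h$ we use the equation $h(x,t)=v(g(x,t),t,h(x,st))$, where $v(0,y,z)=y$ and $v(sk,y,z)=z$.
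\endproof

A model $R$ of this theory will be called a {\em counter}, and the elements in the image of $\NN\to R$ will be called {\em standard}. An {\em $R$-graph} is a directed graph whose vertices and edges are labelled by elements of $R$, so that an edge labelled $\alpha$ goes from a vertex labelled $d(\alpha)$ to one labelled $c(\alpha)$. The conditions $\Phi(k)$ make sense for any $R$-graph and any $k\in R$.

Let $T_1$ be the theory of which a model $X$ consists of
\begin{itemize}
\item a counter $R$ and an $R$-graph $G$;
\item an $R$-graph $G_k$ for each $k\in R$;
\item maps of $R$-graphs $\pi_k:G_k\to G$ and $\sigma_k:G_k\to G_{sk}$ for each $k\in R$;
\end{itemize}
subject to the following axioms:
\begin{itemize}
\item $\pi_0$ and the $\sigma_k$ are invertible, and $\pi_{sk}\sigma_k=\pi_k$;
\item $G_k$ satisfies $\Phi(k)$, for each $k\in R$;
\item if $sk=0$ for some $k$, then each sort has exactly one element.
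\end{itemize}
Here the family $(G_k)$ is presented as a single graph with a map to $R$. So there are five sorts, and the axioms amount to finitely many limit sentences, in which $k$ is a universally quantified variable. Thus $T_1$ is finite.

By the last axiom, every map out of the terminal model is invertible. In any other model $0$ is not a successor. Then $\NN\to R$ is injective, and $sk$ is standard if and only if $k$ is standard.

The {\em nerve} $NX$ of a model is the graph labelled in $\Gamma$ obtained by pulling back $G$ along $\NN\to R$. If $X$ is terminal, so is $NX$. Otherwise $NX$ is the subgraph of $G$ consisting of the vertices and edges with standard labels. For standard $k$, the map $\pi_k$ is invertible by induction, so $G$ satisfies $\Phi(k)$; and this condition involves only standard labels. Hence $NX$ lies in $\K$. The functor $N:\Mod(T_1)\to\K$ is finitary, since each sort of $NX$ is the solution set of a formula in $X$.

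For $Z\in\K$, let $LZ$ be the model with $R=\NN$ and $G=G_k=Z$, in which the $\pi_k$ and $\sigma_k$ are identities. A map $LZ\to X$ amounts to a map $Z\to NX$, its effect on the $G_k$ being forced by the invertibility of the standard $\pi_k$ in $X$. So $L\dashv N$, with invertible unit.

Suppose now that $f:X\to Y$ is a map with $X$ not terminal, and that $Nf$ is factorized as $j:NX\to Z$ followed by $p:Z\to NY$. We define a model $X'$ with the same counter as $X$. Its graph $G'$ is the pushout $G+_{NX}Z$, which consists of $Z$ together with the vertices and edges of $G$ having nonstandard labels. For standard $k$ we put $G'_k=G'$, with $\pi_k$ and $\sigma_k$ identities; this satisfies $\Phi(k)$ because $Z$ does. For nonstandard $k$ we keep $G_k$ and $\sigma_k$, and compose $\pi_k$ with $G\to G'$. No $\sigma_k$ joins a standard index to a nonstandard one, so $X'$ is a model. The maps $G\to G'$ and $G'\to G_Y$ extend to maps of models $X\to X'\to Y$: the extensions are forced at standard indices, and are the identity and $f$ at the others. We have proved:

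\begin{theorem}\label{thm:nerve}
The nerve $N:\Mod(T_1)\to\K$ is finitary, and has a left adjoint with invertible unit. If $f:X\to Y$ has non-terminal domain, then every factorization $Nf=pj$ is the nerve of a factorization of $f$, whose first factor is injective if $j$ is.
\end{theorem}

\section{The generating diagrams}\label{sect:diagrams}

Now let $\K$ be a recursive model category. We apply the previous section to a sequence in which the $i_k$ with $k$ even are the generating trivial cofibrations, and those with $k$ odd are the generating cofibrations, each list being padded with identities if necessary.

For a model $X$ of $T_1$, let $P$ be the set of pairs $(k,v)$ where $k\in R$ and $v$ is a vertex of $G$ labelled $c(\iota(k))$. Let $S$ be the set of pairs $(k,e)$ where $e$ is an edge of $G$ labelled $\iota(k)$, and let $\rho:S\to P$ replace $e$ by its target. For $x=(k,v)$ we write $|x|=k$. Over a standard $k$, the function $\rho$ is the restriction map $\K(B_k,NX)\to\K(A_k,NX)$.

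The natural map $\rho$ is represented by a finite map, and lifting against it would give all the lifting properties we want. But it would also give them for nonstandard $k$, which is too much. We therefore ask only for a promise of a solution, and arrange that the promise must be kept when $k$ is standard.

A model of the theory $T_2$ is a model of $T_1$ together with
\begin{itemize}
\item a set $\Omega$ of {\em tags}, a subset $\Omega^+$ of {\em valid} tags, and an element $\top\in\Omega^+$;
\item a set $Q$ of {\em promises}, with functions $t:Q\to\Omega$ and $r:Q\to P$;
\item a bijection $(u,y)\mapsto[u,y]$ from $\Omega^+\times S$ to $t^{-1}(\Omega^+)$, with $t[u,y]=u$ and $r[u,y]=\rho y$.
\end{itemize}
We treat $P$, $S$, and $\Omega^+$ as sorts, and extend the last axiom of $T_1$ to all the new sorts. This is again a finite theory. A promise with a valid tag is a solution together with that tag, while nothing is required of the other promises. A map of models preserves valid tags, but it may also send an invalid tag to a valid one.

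Theorem~\ref{thm:nerve} remains true for $T_2$, with the same nerve. In $LZ$ we take $\Omega=\{\top\}$ and $Q=S$. In $X'$ we keep the tags of $X$ and its promises with invalid tag, while the promises with valid tag are forced.

The three natural maps
$$R\times\Omega\longrightarrow R,\qquad r:Q\longrightarrow P,\qquad \Omega^+\longrightarrow 1$$
are represented by three finite maps in $\Mod(T_2)$. For $f:X\to Y$, a choice of solutions to all lifting problems against these consists of functions
$$\tau:R_X\times\Omega_Y\to\Omega_X,\qquad \lambda:P_X\times_{P_Y}Q_Y\to Q_X,\qquad \theta:\Omega^+_Y\to\Omega^+_X$$
with $f\tau(k,u)=u$, with $r\lambda(x,q)=x$ and $f\lambda(x,q)=q$, and with $f\theta(u)=u$. Consider the conditions
\begin{align}
t\lambda(x,q)&=\tau(|x|,tq), \label{c1}\\
\tau(ssk,u)&=\tau(k,u), \label{c2}\\
\tau(0,u)&=\theta(u)\quad\text{for valid $u$}, \label{c3}\\
\tau(s0,u)&=\theta(u)\quad\text{for valid $u$}. \label{c4}
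\end{align}
Each of these is compatibility with one square between the three finite maps. By the Yoneda lemma the squares may be given as squares of natural maps, and they are, in order,
\begin{itemize}
\item $q\mapsto(|rq|,tq)$, lying over $x\mapsto|x|$;
\item $(k,u)\mapsto(ssk,u)$, lying over $k\mapsto ssk$;
\item $u\mapsto(0,u)$, lying over $0:1\to R$;
\item $u\mapsto(s0,u)$, lying over $s0:1\to R$.
\end{itemize}
Let $\F$ be the class of maps admitting $(\tau,\lambda,\theta)$ which satisfy \eqref{c1}--\eqref{c3}, and $\TF$ the class of maps admitting $(\tau,\lambda,\theta)$ which satisfy \eqref{c1}--\eqref{c4}. Each is the right class generated by a finite generating diagram. We say that a map is {\em prepared} if it admits $(\tau,\lambda,\theta)$ satisfying \eqref{c1} and \eqref{c2}.

\begin{lemma}\label{lem:classes}
A map $f$ lies in $\F$ if and only if it is prepared and $Nf$ is a fibration. It lies in $\TF$ if and only if it is prepared and $Nf$ is a trivial fibration.
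\end{lemma}

\proof
Let $f:X\to Y$ lie in $\F$, and let $k$ be an even natural number. By \eqref{c2} and \eqref{c3} we have $\tau(k,\top)=\theta(\top)$, which is valid. A lifting problem from $i_k$ to $Nf$ gives an $x\in P_X$ with $|x|=k$ and a $y\in S_Y$ with $\rho y=fx$. By \eqref{c1}, the promise $\lambda(x,[\top,y])$ has the tag $\theta(\top)$, and so has the form $[\theta(\top),y']$. Applying $r$ gives $\rho y'=x$, and applying $f$ gives $fy'=y$. So $y'$ solves the problem, and $Nf$ is a fibration. If \eqref{c4} holds, the same argument applies to odd $k$.

Conversely, suppose that $(\tau,\lambda,\theta)$ satisfies \eqref{c1} and \eqref{c2}, and that $Nf$ is a fibration. If $X$ is terminal then $f$ is invertible and there is nothing to prove. Otherwise, we redefine $\tau(k,u)$ to be $\theta(u)$ whenever $k$ is standard and even and $u$ is valid. For the same $k$ and $u$, and $|x|=k$, we redefine $\lambda(x,[u,y])$ to be $[\theta(u),y']$, where $y'$ is chosen with $\rho y'=x$ and $fy'=y$. Such a $y'$ exists because $Nf$ is a fibration. All other values are unchanged. Now \eqref{c1} and \eqref{c3} hold, and \eqref{c2} holds because $ssk$ is standard and even if and only if $k$ is. If $Nf$ is a trivial fibration, we make the same change for all standard $k$, and obtain \eqref{c4} as well.
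\endproof

\begin{lemma}\label{lem:prepared}
Every map $f:X\to Y$ factorizes as an injective map with invertible nerve, followed by a prepared map.
\end{lemma}

\proof
We may suppose that $X$ is not terminal. We enlarge $X$ without changing the underlying model of $T_1$. Adjoin a new invalid tag $u^-$ for each $u\in\Omega_Y$. Adjoin a new valid tag $u^+$ for each $u\in\Omega^+_Y$, along with the promises $[u^+,y]$ for $y\in S_X$. Finally, adjoin each pair $(x,q)\in P_X\times_{P_Y}Q_Y$ as a new promise, with $r(x,q)=x$ and $t(x,q)=(tq)^-$. Extend $f$ by sending $u^\pm$ to $u$, sending $[u^+,y]$ to $[u,fy]$, and sending $(x,q)$ to $q$. The extended map is prepared, with $\tau(k,u)=u^-$, $\lambda(x,q)=(x,q)$, and $\theta(u)=u^+$.
\endproof

Let $\W$ consist of the maps whose nerve is a weak equivalence. By Lemma~\ref{lem:classes} we have $\TF=\F\cap\W$. Given a map $f$ with non-terminal domain, factorize $Nf$ as a weak equivalence followed by a fibration. Lift this to a factorization of $f$ by Theorem~\ref{thm:nerve}, and apply Lemma~\ref{lem:prepared} to the second factor. This expresses $f$ as a map in $\W$ followed by one in $\F$. A map with terminal domain is invertible, and so is already in $\F$. Proposition~\ref{prop:recognition} now gives:

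\begin{theorem}\label{thm:finite}
For any recursive model category $\K$, the classes $\F$ and $\TF$ are the fibrations and trivial fibrations of a finitely presented model structure on $\Mod(T_2)$. The nerve $N:\Mod(T_2)\to\K$ is a right Quillen equivalence, which preserves and reflects weak equivalences. If every map in $\K$ factorizes as an injective weak equivalence followed by a fibration, then the same is true in $\Mod(T_2)$.
\end{theorem}

\begin{remark}
The definition of $\W$ refers to the standard elements of the counter, but the definitions of $\F$ and $\TF$ do not. Since $\F$ and $\TF$ determine $\W$, it is a consequence of the finite presentation, rather than a further stipulation, that the weak equivalences ignore the nonstandard part of a model.
\end{remark}

\section{From limit theories to varieties}\label{sect:varieties}

A {\em finitely based variety} is the category of sets equipped with finitely many everywhere-defined operations, satisfying finitely many equations. In this section we associate one to an arbitrary finite theory $T$.

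We begin with a constant $*$, a unary operation $\chi_a$ for each sort $a$ of $T$, and an operation for each operation of $T$. For each axiom $\forall x(\phi\Rightarrow\exists!y\,\psi)$ we add a list of operations $w(x)$, of the same length as $y$. If $A$ is a set with these operations, put $A_a=\{x\in A\mid\chi_a(x)=*\}$. We require that, for arguments lying in the appropriate sets $A_a$:
\begin{itemize}
\item each operation of $T$ takes its value in the appropriate $A_a$;
\item if $\phi(x)$ holds, then the entries of $w(x)$ lie in the appropriate $A_a$, and $\psi(x,w(x))$ holds;
\item if $\phi(x)$ and $\psi(x,y)$ hold, then $y=w(x)$.
\end{itemize}
These requirements are finitely many implications of the form $u(x)=v(x)\Rightarrow l(x)=m(x)$, where $u$ and $v$ are lists of terms. One with no premises is already an equation. We replace each of the others by a new operation $h$ and the two equations
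\begin{equation}\label{h}
h(z,z,x)=l(x),\qquad h(u(x),v(x),x)=m(x),
\end{equation}
which together imply it. (This is a variant of a familiar encoding of implications; see for example \cite{CS}.) Let $\V$ be the resulting finitely based variety. For $A\in\V$, the sets $A_a$ form a model $N'A$ of $T$, and $N':\V\to\Mod(T)$ is finitary.

\begin{proposition}\label{prop:variety}
The functor $N'$ has a left adjoint $L'$ with invertible unit. For any $f:A\to B$ in $\V$, every factorization $N'f=pj$ with $j$ injective is the image under $N'$ of a factorization of $f$.
\end{proposition}

\proof
Regard $j:N'A\to Z$ as an inclusion, and let $A^0$ be the disjoint union of $A$ and the sets $Z_a\setminus A_a$. Then each $Z_a$ is a subset of $A^0$. We make $A^0$ a partial algebra. On $A$ it has all the given operations. On the $Z_a$ we put $\chi_a=*$, interpret the operations of $T$ as in $Z$, and let $w(x)$ be the unique witness whenever $\phi(x)$ holds in $Z$. These definitions agree where they overlap, since $j$ is an injective map of models.

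We complete $A^0$ by alternating the following two steps $\omega$ times. First, freely adjoin all missing values of the operations other than the $h$, until those operations are total. The solutions of $\chi_a(x)=*$ are still just the elements of $Z_a$, and so all the implications hold. Secondly, define each $h$ wherever it is undefined: use the value prescribed by \eqref{h} if there is one, and otherwise adjoin a new element. If both equations prescribe a value then $u(x)=v(x)$, and so the two values agree. The terms $u$, $v$, $l$, and $m$ involve no $h$, so later steps create no conflict.

The union $A'$ lies in $\V$, and $N'A'=Z$. By construction, any function from $A^0$ to an algebra in $\V$ which preserves the defined operations extends uniquely to a homomorphism on $A'$. Applying this to the function given by $f$ and $p$ yields the factorization. For an arbitrary model $Z$, the same construction, starting from the disjoint union of $\{*\}$ and the $Z_a$, yields a free algebra $L'Z$ with $N'L'Z=Z$.
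\endproof

Suppose that $\Mod(T)$ has a finitely presented model structure, in which each map factorizes as an injective weak equivalence followed by a fibration. Since $N'$ is finitary, $L'$ takes a finite generating diagram $D$ to a finite generating diagram. By adjointness, an $L'D$-structure on $f$ is the same as a $D$-structure on $N'f$. Propositions~\ref{prop:variety} and~\ref{prop:recognition} therefore give:

\begin{theorem}\label{thm:variety}
In this situation, $\V$ has a finitely presented model structure with generating diagrams of the same shapes as those of $\Mod(T)$. The functor $N'$ is a right Quillen equivalence, which preserves and reflects weak equivalences.
\end{theorem}

\section{The characterization theorem}\label{sect:characterization}

We now wish to pass back from a finitely presented model category to a recursive one. The existence of a $D$-structure is not in general a lifting property with respect to finite maps, but we shall see that it differs from one only up to pure subobjects.

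We use the following facts from \cite{Garner,Riehl,BG}. The weak factorization system generated by $D$ comes with a comonad on the arrow category, whose coalgebras lie in the left class, and $D$ lifts to a diagram of coalgebras. Colimits of coalgebras are formed on the underlying arrows. Coalgebra structures can be pushed out and composed, functorially with respect to coalgebra maps. Each identity has a unique coalgebra structure, and each square from an identity to a coalgebra is a coalgebra map. The proof of the next lemma is modelled on the fat small object argument of \cite{MRV}.

\begin{lemma}\label{lem:fat}
Let $D$ be a finite generating diagram, and suppose that $f:X\to Y$ has the right lifting property with respect to all finite maps in the left class generated by $D$. Then $f=gu$, where $u$ is in the left class, $g$ is in the right class, and $(u,1):f\to g$ is pure.
\end{lemma}

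\proof
Let $\PP$ be the category of coalgebras $j$ whose underlying map is finite, equipped with a square $j\to f$. It is essentially small and has finite colimits, so it is filtered. The domain functor, from $\PP$ to the category of finitely presentable objects over $X$, has a left adjoint sending $A$ to $1_A$. It is therefore final, and the colimit of the objects $\dom j$ is $X$. So the colimit of the $j$ is a coalgebra $u:X\to E$, and there is an induced $g:E\to Y$ with $gu=f$.

Let $i:A\to B$ be a vertex of $D$, and $(a,b):i\to g$ a lifting problem. Then $a$ factorizes through some $a_j:A\to\cod j$. Let $j'$ be the composite of $j$ with the pushout of $i$ along $a_j$. The map $b$ makes $j'$ an object of $\PP$, receiving a map from $j$, and the composite $B\to\cod j'\to E$ solves the problem. The construction of $j'$ is functorial with respect to the edges of $D$, and to the maps in $\PP$ which respect the $a_j$. Any two factorizations of $a$ map to a third, so the solution is independent of the choice of $a_j$, and is compatible with the edges of $D$. Thus $g$ has a $D$-structure.

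Finally, $E$ is the filtered colimit of the pushouts $E_j=X+_{\dom j}\cod j$. By hypothesis each square $j\to f$ has a solution, which provides a retraction of $X\to E_j$ over $Y$. So $f\to g$ is a filtered colimit of split monomorphisms.
\endproof

Suppose now that $\M$ is a finitely presented model category whose class $\W$ of weak equivalences is closed under pure subobjects. Let $I$ be the set of all finite cofibrations, and $J$ the set of all finite trivial cofibrations. The maps equipped with a $D$-structure are the models of a finite first-order theory, and the right lifting property with respect to a given finite map is a first-order sentence. So $I$ and $J$ are recursively enumerable, by the completeness theorem.

An $I$-injective map is $J$-injective, since $J\subseteq I$. By Lemma~\ref{lem:fat} it is a pure subobject of a trivial fibration, and so it lies in $\W$. Conversely, let $f$ be a $J$-injective map in $\W$. By Lemma~\ref{lem:fat} we have $f=gu$, with $u$ a trivial cofibration, $g$ a fibration, and $f\to g$ pure. Then $g$ is a trivial fibration, and so $f$ is $I$-injective by Lemma~\ref{lem:pure}. The fibrations of $\M$ are $J$-injective, so every map factorizes as a weak equivalence followed by a $J$-injective map. By Proposition~\ref{prop:recognition}, $I$ and $J$ generate a recursive model structure with the same weak equivalences as $\M$. This is the last step needed for our main result.

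\begin{theorem}\label{thm:main}
For an $\infty$-category $\C$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\C$ has a recursive presentation;
\item $\C$ is presented by a recursive model category;
\item $\C$ is presented by a finitely presented model category whose weak equivalences are closed under pure subobjects;
\item $\C$ is presented by a model category as in (iii), whose underlying category is a finitely based variety, and whose generating diagrams have three vertices and at most four edges.
\end{enumerate}
\end{theorem}

\proof
The equivalence of (i) and (ii) is given by Propositions~\ref{prop:algebraic} and~\ref{prop:presentation}. Clearly (iv) implies (iii), and we have just seen that (iii) implies (ii). Given (i), Proposition~\ref{prop:algebraic} and Theorems~\ref{thm:finite} and~\ref{thm:variety} provide right Quillen equivalences
\begin{equation}\label{chain}
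\V\xrightarrow{\ N'\ }\Mod(T_2)\xrightarrow{\ N\ }\K\xrightarrow{\ U\ }\E_\Sigma.
\end{equation}
The functor $NN'$ is finitary, and preserves and reflects weak equivalences. So the weak equivalences of $\V$ are closed under pure subobjects, by Lemma~\ref{lem:pure}.
\endproof

The construction is uniform in the presentation. Regard each natural number $e$ as a program which lists objects, arrows, relations, and inclusions of cell complexes. Admit an item once it has been verified to be well formed, and index it by the time of its admission. Then every $e$ determines a recursive presentation, and every recursive presentation arises in this way. The functions used in Section~\ref{sect:nerve} become total computable functions of one more variable $e$. Apply Lemma~\ref{lem:counter} to these functions, add a constant $\kappa$ to the theory of counters, and use $\kappa$ as the extra argument. Imposing the equation $\kappa=s^e0$ then gives a theory of counters for the presentation $e$, and nothing else in Sections~\ref{sect:nerve}--\ref{sect:varieties} depends on $e$. Hence:

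\begin{theorem}\label{thm:universal}
There is one finitely based variety such that, for each recursive presentation, the category $\V$ in \eqref{chain} may be taken to be a subvariety defined by a single further equation $\kappa=s^e0$. The generating diagrams are given by the same formulas in every case.
\end{theorem}

\section{Finite generating sets}\label{sect:sets}

We next ask when the edges of the generating diagrams can be dispensed with.

A map of spaces is {\em $m$-connected} if its homotopy fibres are $(m-1)$-connected. We say that an $\infty$-category satisfies the {\em finite Whitehead condition} if there are compact objects $A_1,\ldots,A_r$ and a number $m$ such that a map $f$ is invertible whenever each $\Map(A_l,f)$ is $m$-connected.

\begin{theorem}\label{thm:sets}
An $\infty$-category $\C$ is presented by a finitely presented model category with finite generating sets if and only if it has a recursive presentation and satisfies the finite Whitehead condition. The underlying category may then be taken to be a finitely based variety.
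\end{theorem}

\proof
Suppose that $\C$ is presented by such a model category $\M$. Then $\M$ is recursive, so $\C$ has a recursive presentation, and hence a sequence $A_1,A_2,\ldots$ of compact generators. If the finite Whitehead condition fails, there are non-invertible maps $f_k$ in $\C$ such that $\Map(A_l,f_k)$ is $k$-connected for $l\le k$. Represent the $f_k$ by fibrations between fibrant objects. None of them is a trivial fibration. After passing to a subsequence, there is therefore a single generating cofibration $i$ having an unsolvable lifting problem $i\to f_k$ for every $k$. Put
$$f=\colim_n\ \prod_{k\ge n}f_k.$$
This is a fibration, by Lemma~\ref{lem:pure}. The localization $\M\to\C$ preserves products of fibrant objects, and preserves filtered colimits by the same lemma. The functors $\Map(A_l,-)$ preserve products and filtered colimits too, and $m$-connected maps of spaces are closed under both. So each $\Map(A_l,f)$ is $m$-connected for every $m$, and $f$ is a trivial fibration. The problems $i\to f_k$ combine to give a problem $i\to f$, which must therefore have a solution. Since $i$ is finite, there is already a solution in some $\prod_{k\ge n}f_k$. This is a contradiction.

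Conversely, let $\C$ have a recursive presentation, and let $F\dashv U:\K\to\E_\Sigma$ be as in Proposition~\ref{prop:algebraic}. Let $A_1,\ldots,A_r$ and $m$ witness the finite Whitehead condition. Every presheaf of spaces is a filtered colimit of finite cell complexes, so a compact object of $\C$ is a retract of the localization of one. Since $m$-connected maps are closed under retracts, we may suppose that the $A_l$ are finite cell complexes in $\E$. For $X\in\K$, the simplicial hom $\Map(A_l,UX)$ is then a Kan complex which computes the mapping space in $\C$. Consider the finite sets of finite maps
\begin{align*}
I_0&=\{F(\partial\Delta^q\otimes A_l)\to F(\Delta^q\otimes A_l)\mid q\le m,\ l\le r\},\\
J_0&=\{F(\Lambda^q_p\otimes A_l)\to F(\Delta^q\otimes A_l)\mid 1\le q\le m+1,\ p\le q,\ l\le r\}.
\end{align*}

If $f$ is $I_0$-injective, then each $\Map(A_l,Uf)$ is $m$-connected, and so $f$ is a weak equivalence. Suppose on the other hand that $f$ is a $J_0$-injective weak equivalence. Since $\Map(A_l,Uf)$ is a weak equivalence of Kan complexes, any lifting problem against $\partial\Delta^q\to\Delta^q$ has a solution up to a homotopy relative to $\partial\Delta^q$. The inclusion
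$$\Delta^q\times\{0\}\ \cup\ \partial\Delta^q\times\Delta^1\longrightarrow\Delta^q\times\Delta^1$$
is a composite of pushouts of horn inclusions of dimension $q+1$. So for $q\le m$ the homotopy can be lifted, and its other end is an exact solution. Thus the $(I_0\cup J_0)$-injective maps are precisely the $J_0$-injective weak equivalences.

By Proposition~\ref{prop:algebraic}, every map in $\K$ factorizes as an injective weak equivalence followed by a $J_0$-injective map. Theorem~\ref{thm:nerve} lifts these factorizations to all maps of $\Mod(T_1)$ with non-terminal domain, and the remaining maps are invertible. By Proposition~\ref{prop:recognition}, the sets $L(I_0\cup J_0)$ and $LJ_0$ generate a model structure on $\Mod(T_1)$ whose weak equivalences are created by $N$. It presents $\C$, since $N$ and $L$ preserve weak equivalences, and the unit and counit are weak equivalences. For the last statement apply Theorem~\ref{thm:variety}.
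\endproof

\section{Higher categories}\label{sect:higher}

For $0\le n\le m\le\infty$, we take $(m,n)$-categories in the sense of the $\Theta_n$-spaces of Rezk \cite{Rezk}. For $m=\infty$ and finite $n$ these agree with the other standard models \cite{BSP}. For finite $m=n$ they are the weak $n$-categories; see \cite{Haugseng} for the comparison with the definition of Tamsamani and Simpson. For $n=\infty$ we use $\Theta=\bigcup_n\Theta_n$, and obtain the $(\infty,\infty)$-categories with inductively defined equivalences \cite{Loubaton,ORW}.

The category $\Theta_n$ has finite hom-sets and computable composition. Write $C_k$ for the $k$-dimensional cell, and $\sigma$ for suspension. The relations may be taken to be the following \cite{Rezk,BSP}:
\begin{itemize}
\item for each $\theta\in\Theta_n$, the Segal map into $\theta$ from the homotopy colimit of the finite zigzag of cells out of which it is pasted;
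\item for each $k<n$, the completeness map into $C_k=\sigma^k[0]$ from the homotopy colimit of
$$\sigma^k[0]\leftarrow\sigma^k[1]\to\sigma^k[3]\leftarrow\sigma^k[1]\to\sigma^k[0],$$
where the two maps $[1]\to[3]$ have images $\{0,2\}$ and $\{1,3\}$;
\item if $m$ is finite, the $(m-n+2)$-fold homotopy codiagonal of the boundary inclusion $\partial C_n\to C_n$, which forces the spaces of $n$-cells with given boundary to be $(m-n)$-types.
\end{itemize}
These are computable maps between finite homotopy colimits of representables, and so they form a recursive presentation. We write $\E_{m,n}$ for the localized model category.

By the Segal condition, a map of $(m,n)$-categories is invertible as soon as it induces equivalences on the spaces $\Map(C_k,-)$ for $k\le n$. If $m$ is finite, these are finitely many $m$-types, and an $(m+1)$-connected map between $m$-types is an equivalence. So the finite Whitehead condition holds. If $m=\infty$, regard $K(\mathbb Z,k)$ as an $\infty$-groupoid. For a compact $A$ we have $\Map(A,K(\mathbb Z,k))\simeq\Map(|A|,K(\mathbb Z,k))$, where the classifying space $|A|$ is a retract of a finite complex. The connectivity of this space tends to infinity with $k$, and so the maps $K(\mathbb Z,k)\to1$ show that the condition fails.

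We can now apply Theorems~\ref{thm:main}, \ref{thm:universal}, and~\ref{thm:sets}. The essential image of the composite \eqref{chain} is that of $U$, since $N$ and $N'$ have left adjoints with invertible unit. We conclude:

\begin{theorem}\label{thm:higher}
For $0\le n\le m\le\infty$ there is a finitely based variety $\V_{m,n}$, with a finitely presented model structure, and a nerve functor $\V_{m,n}\to\E_{m,n}$ which is a right Quillen equivalence. The nerve preserves and reflects weak equivalences, and its essential image consists exactly of the fibrant objects. The varieties $\V_{m,n}$ all have the same operations, and differ in one equation. The $\infty$-category of $(m,n)$-categories has a finitely presented model with finite generating sets if and only if $m$ is finite.
\end{theorem}

\begin{remark}
Take the presentation of weak $n$-categories, and add all the relations $\emptyset\to\theta$ if and when a given program halts. The result presents either weak $n$-categories or the terminal $\infty$-category. So by Theorem~\ref{thm:universal}, no algorithm can decide whether a finitely presented model category is a model for weak $n$-categories.
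\end{remark}

We end with the simplicial side of the comparison. Lack and Paoli \cite{LP} showed that the 2-nerve of a bicategory is determined by a finite part of $\Delta$, involving the ordinals up to $[3]$. Nothing of this kind is possible in infinite dimensions, whatever compact generators are used.

\begin{proposition}
Let $1\le n\le m\le\infty$, and suppose that the $\infty$-category of $(m,n)$-categories receives a dense functor from a small category, each of whose values has at most $r$ equivalence classes of objects, with $r$ finite. Then $m+2\le r$.
\end{proposition}

\proof
Let $\nu$ be the fully faithful nerve of the dense functor. If $A$ is one of the values, then $\Map(A,[r])$ is a set, and each of its elements omits an object of $[r]$. The proper subsets $S\subset[r]$ containing the image of a given element form a poset with a least member. So $\nu[r]$ is the colimit of the $\nu S$ over the proper subsets $S$, and by density $[r]$ is the colimit of the $S$. Now apply the reflection into $m$-types. It sends each non-empty $S$, and also $[r]$, to a point. The poset of non-empty proper subsets is an $(r-1)$-sphere, so the $m$-truncation of this sphere is contractible, and $r-1>m$.
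\endproof

A compact $(\infty,n)$-category has only finitely many equivalence classes of objects, since it is a retract of one of its full subcategories on finitely many objects. So for $n\ge1$, every recursive presentation of $(\infty,n)$-categories has infinitely many generators, although by Theorem~\ref{thm:higher} the same homotopy theory has a finite algebraic presentation.

\end{document}
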